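\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\AQ}{\mathcal{A}_Q}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\A}{\alpha}
\newcommand{\les}{\lesssim}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of variational estimates]{Short proofs of variational estimates for discrete truncated operators of Stein-Wainger type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
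Chen and Wan bounded the $r$-variation of discrete truncated Stein-Wainger type operators in $\ell^p$ of a ball of radius $R$, with a loss $R^{\e/r}$. We prove their theorem in a few lines from the inequalities of H\"older and Young. By a separate short argument we also remove the loss, in every dimension and degree and for all $1<p<\infty$ and $r>2$. Neither proof uses the Ionescu-Wainger multiplier theorem or any earlier estimate for maximally modulated operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
A variational inequality for a family of operators controls the associated maximal function and also quantifies pointwise convergence. For discrete operators such inequalities go back to Bourgain \cite{Bour89}, and their proofs usually rest on the circle method. This paper concerns a family for which much less is needed.

Fix $n,d\in\N$, and let $K(y)=\Omega(y)|y|^{-n}$, where $\Omega\in\mathcal C^1(\R^n\setminus\{0\})$ is homogeneous of degree $0$ and has mean zero on the unit sphere. Given any function $\la:\Z^n\to[0,1]$, put
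\[
\CC_Nf(x):=\sum_{y\in\B_N\setminus\{0\}}f(x-y)\,e\big(\la(x)|y|^{2d}\big)K(y)\qquad(x\in\Z^n,\ N\in\N).
\]
Here $e(\theta)=e^{2\pi i\theta}$ and $\B_t=\{y\in\Z^n:|y|\le t\}$. We study the variation seminorm $V^r$ of $\CC_Nf(x)$ in $N$; see Subsection \ref{ss:var} for the definition.

When $\la\equiv0$, the variational estimates are a special case of those of Mirek, Stein and Trojan \cite{MST17}. For general $\la$, the operator $\CC_\infty$ is a linearized discrete version of the maximal operator of Stein and Wainger \cite{SW01}. Krause and Roos proved that it is bounded on $\ell^2$ \cite{KR22} and then on $\ell^p$ \cite{KR23}. Krause \cite{K24} treated general polynomial phases without linear terms, together with maximal truncations. In particular,
\begin{equation}\label{maximal}
\big\|\sup_{N\in\N}|\CC_Nf|\big\|_{\ell^p(\Z^n)}\les_p\|f\|_{\ell^p(\Z^n)}\qquad(1<p<\infty),
\end{equation}
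uniformly in $\la$.

Chen and Wan \cite{CW} then obtained the following theorem. Their proof combines the circle method with the estimates of Krause and Roos, the Ionescu-Wainger theorem \cite{IW06}, multi-frequency variational inequalities and shifted square functions. Our first purpose is to give an elementary proof.

\begin{thm}[{\cite[Theorem 1.1]{CW}}]\label{t1}
Let $r\in(2,\infty)$, $p\in(1,\infty)$ and $\e>0$. There is a constant $C$, independent of $R$, $f$ and $\la$, such that for all $R\ge1$,
\begin{equation}\label{e1}
\|(\CC_Nf)_{N\in\N}\|_{\ell^p(\B_R;V^r)}\le CR^{\e/r}\|f\|_{\ell^p(\Z^n)}.
\end{equation}
\end{thm}

Our second result shows that no loss in $R$ is necessary.

\begin{thm}\label{t2}
Let $r\in(2,\infty)$ and $p\in(1,\infty)$. There is a constant $C$, independent of $f$ and $\la$, such that
\begin{equation}\label{e2}
\|(\CC_Nf)_{N\in\N}\|_{\ell^p(\Z^n;V^r)}\le C\|f\|_{\ell^p(\Z^n)}.
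\end{equation}
\end{thm}

\begin{cor}\label{c1}
Let $p\in(1,\infty)$. There is a constant $C=C(n,d,\Omega,p)$ such that for all $r\in[1,\infty)$ and $R\ge1$,
\[
\|(\CC_Nf)_{N\in\N}\|_{\ell^p(\B_R;V^r)}\le C(\log3R)^{1/r}\|f\|_{\ell^p(\Z^n)}.
\]
In particular, the constant in \eqref{e1} can be taken independent of $r$.
\end{cor}

We make three comments on these statements.

\begin{itemize}
\item The proof of Theorem \ref{t1} is the first paragraph of Section \ref{s:t1} and depends on nothing else in the paper. It works for every $r\ge1$ and gives $C\les p+r/\e$.

\item Chen and Wan remark that their loss can be made logarithmic, and that \eqref{e1} matches the maximal estimate as $r\to\infty$. Corollary \ref{c1} contains both assertions. A constant independent of $r$ implies \eqref{maximal}, so this refinement cannot follow from the size of $K$ alone. In \cite{CW} the maximal estimate is quoted, whereas here it is a consequence of Theorem \ref{t2}.

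\item The estimate \eqref{e2} was proved in \cite[Theorem 1.2]{CW} for $d=1$, $n\ge2$ and $p\ge1+2/n$, with a remark on slightly smaller $p$. To our knowledge it is new in the general case.
\end{itemize}

\subsection{Overview of the proof}
The two theorems are proved independently.

\begin{itemize}
\item For Theorem \ref{t1}, we bound the total variation pointwise by $|K|*|f|$. Since $K\in\ell^s$ for every $s>1$, this convolution lies in $\ell^{p_1}$ for every $p_1>p$. Returning to $\ell^p$ on a ball costs an arbitrarily small power of the radius.

\item For Theorem \ref{t2}, we sort the dyadic scales by a height $Q$, which measures how well $\la(x)$ is approximated by rationals at that scale. On all but $O(\log 2Q)$ scales of height about $Q$, we can replace $\la(x)$ by one fraction with denominator about $Q$. Each exceptional scale gains a power of $Q$ by a $TT^*$ argument. For rational phases, we split $f$ into residue classes and apply a vector-valued inequality for the unmodulated singular integral. This loses only $Q^\e$ on $\ell^p$, and takes the place of the Ionescu-Wainger theorem. The same $TT^*$ estimate then supplies a gain on $\ell^2$.
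\end{itemize}

Several ingredients of the second proof are borrowed. The $TT^*$ scheme, with its small exceptional sets, is that of Stein and Wainger \cite{SW01}. The height is a one-parameter form of Krause's coefficient norm, and sorting the scales by it is his idea \cite{K24}. The use of the second-highest coefficient of the $TT^*$ phase, and the factoring out of a maximal operator built from Gauss sums, come from Krause and Roos \cite{KR22,KR23}. The multiplier approximation in Section \ref{s:rat} follows Bourgain \cite{Bour89}, and the passage to residue classes is in the spirit of \cite{MSW02}. The interpolation with $r=\infty$ in Corollary \ref{c1} is used in \cite{CW}.

\subsection{Organization}
Section \ref{s:pre} collects the classical results needed for Theorem \ref{t2}. Section \ref{s:t1} proves Theorem \ref{t1} and derives Corollary \ref{c1}. Section \ref{s:t2} reduces Theorem \ref{t2} to two propositions, which are proved in Sections \ref{s:osc} and \ref{s:rat}.

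\subsection{Notation}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $[q]=\{1,\dots,q\}$ and $\mathcal D=\{1,2,4,\dots\}$. The distance from $\xi$ to the integer lattice is $\|\xi\|$. We set $K(0)=0$ and
\[
D:=2d,\qquad P(y):=|y|^{D},\qquad K_t(y):=K(y)\ind{|y|>t}.
\]
Thus $P$ is a polynomial with integer coefficients. The symbol $*$ denotes convolution on $\Z^n$, and $\widehat f(\xi)=\sum_xf(x)e(-x\cdot\xi)$. We write $\|\cdot\|_p$ for the norm of $\ell^p(\Z^n)$ and $M$ for the discrete Hardy-Littlewood maximal operator. Constants implicit in $\les$ and $O(\cdot)$ may depend on $n,d,\Omega$ and, except in Section \ref{s:t1}, on $p$ and $r$. Any other dependence is shown by a subscript.

\section{Preliminaries}\label{s:pre}

\subsection{The seminorm $V^r$}\label{ss:var}
For $I\subset\R$ and $1\le r<\infty$, let
\[
\|(a_t)_{t\in I}\|_{V^r}:=\sup_{\substack{t_0<\dots<t_J\\ t_j\in I}}\Big(\sum_{j=0}^{J-1}|a_{t_{j+1}}-a_{t_j}|^r\Big)^{1/r},
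\]
and let $\|a\|_{V^\infty}:=\sup_{t,t'}|a_t-a_{t'}|$. The $\ell^p(E;V^r)$ norm of a family of functions is the $\ell^p(E)$ norm of its pointwise $V^r$ seminorm. The seminorm is non-increasing in $r$, and directly from the definition,
\begin{equation}\label{basic}
\|a\|_{V^r}\le\|a\|_{V^1}^{1/r}\|a\|_{V^\infty}^{1-1/r},\qquad \|a\|_{V^r}\le2\|a\|_{\ell^s}\quad(1\le s\le r).
\end{equation}
It is also subadditive when an interval is cut into consecutive intervals that share their endpoints.

\subsection{Weyl's inequality}
We use the following standard form; see \cite[Proposition 4.3]{GT12} or \cite[Section 1.1]{Tao12}.

\begin{prop}\label{weyl}
There is $C_0=C_0(D)$ with the following property. Let $t\in\N$, $0<\delta\le1/2$ and $\theta_0,\dots,\theta_D\in\R$, and let $I\subset[-t,t]$ be an interval of integers. If
\[
\Big|\sum_{z\in I}e(\theta_0+\theta_1z+\dots+\theta_Dz^D)\Big|\ge\delta t,
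\]
then some positive integer $q\le\delta^{-C_0}$ satisfies $\|q\theta_k\|\le\delta^{-C_0}t^{-k}$ for all $k\in[D]$.
\end{prop}

This is usually stated for $I=[t]$. (The binomial basis of \cite{GT12} is converted to monomials by multiplying $q$ by $D!$.) For general $I$, the conclusion is trivial if $\delta t\le3$. Otherwise, apart from the term $z=0$, the sum is a sum or difference of at most two sums over sets $\pm[t_1]$ with $t_1\le t$. One of these has modulus at least $\delta t/3$, so that $t_1\ge\delta t/3$, and the usual statement applies to it.

\subsection{Singular integrals without modulation}
For $t\ge1$, let $\omega_t(y):=\sup_{z\in[-1,1]^n}|K_t(y+z)-K_t(y)|$. Within distance $2\sqrt n$ of the sphere $|y|=t$ there are $O(t^{n-1})$ lattice points, and there $\omega_t\les t^{-n}$. Elsewhere $\omega_t(y)\les|y|^{-n-1}\ind{|y|>t}$. Hence
\begin{equation}\label{kernel}
\|\omega_t\|_1\les t^{-1},\qquad \|K_t-K_{\lfloor t\rfloor}\|_1\les t^{-1},\qquad |\widehat{K_t}(\xi)|\les(t\|\xi\|)^{-1}\quad\text{for a.e. }\xi\in\T^n.
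\end{equation}
The second bound follows from the same count of lattice points, and the third from $|1-e(\xi_i)|\,|\widehat{K_t}(\xi)|\le\|\omega_t\|_1$.

Fix $r>2$. For $f$ on $\Z^n$ and $F$ on $\R^n$, define
\[
\VV f(x):=\|(K_N*f(x))_{N\in\N}\|_{V^r},\qquad
\widetilde\VV F(x):=\Big\|\Big(\int_{\R^n}K_t(y)F(x-y)\,dy\Big)_{t>0}\Big\|_{V^r}.
\]
We quote two facts about Muckenhoupt weights. In both, the constants depend on the weight only through its $A_s$ characteristic.
\begin{itemize}
\item[(a)] The operator $\widetilde\VV$ is bounded on $L^s(\R^n,W)$ for all $1<s<\infty$ and $W\in A_s$. This is due to Ma, Torrea and Xu \cite[Theorem 1 and Corollary 4]{MTX17}; the unweighted case is in \cite{CJRW03}.
\item[(b)] Suppose that a family of pairs $(g,h)$ of nonnegative functions satisfies $\|g\|_{L^s(W)}\les_W\|h\|_{L^s(W)}$ for one $s\in(1,\infty)$ and all $W\in A_s$. Then it does so for all $s\in(1,\infty)$ and $W\in A_s$. This is Rubio de Francia's extrapolation theorem \cite[Theorem 3.9]{CMP11}.
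\end{itemize}

\begin{lemma}\label{vector}
Let $1<p<\infty$, $\e>0$ and $L\in\N$. For any functions $f_{ij}\in\ell^p(\Z^n)$, $i,j\in[L]$,
\[
\Big\|\max_i\sum_j\VV f_{ij}\Big\|_p\les_\e L^\e\Big\|\max_i\sum_j|f_{ij}|\Big\|_p.
\]
\end{lemma}

\begin{proof}
Choose $1<\sigma\le\min\{p,2\}$ whose conjugate exponent satisfies $2/\sigma'\le\e$. Let $X$ be the mixed norm space $\ell^p_x(\ell^{\sigma'}_i(\ell^\sigma_j))$. By H\"older's inequality, passing from $\ell^\infty_i(\ell^1_j)$ to $\ell^{\sigma'}_i(\ell^\sigma_j)$ and back costs $L^{2/\sigma'}$. So it suffices to prove
\begin{equation}\label{mixed}
\|(\VV f_{ij})\|_X\les_\sigma\|(f_{ij})\|_X.
\end{equation}
The analogue for $\widetilde\VV$ on $\R^n$ holds: apply (a) with $s=\sigma$, sum over $j$, extrapolate to $s=\sigma'$, sum over $i$, and extrapolate to $s=p$.

To transfer it, let $F=\sum_{u\in\Z^n}f(u)\ind{u+[0,1)^n}$. For $x\in\Z^n$ and $x'\in x+[0,1)^n$, the integral $\int K_N(y)F(x'-y)\,dy$ differs from $K_N*f(x)$ by at most $\omega_N*|f|(x)$. By \eqref{basic},
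\[
\VV f(x)\le\widetilde\VV F(x')+2\Big(\sum_{N\in\N}\big(\omega_N*|f|(x)\big)^\sigma\Big)^{1/\sigma}.
\]
Apply this to each $f_{ij}$. The first term is controlled by the estimate on $\R^n$. All three exponents of $X$ are at least $\sigma$, so by Minkowski's inequality the second term has $X$ norm at most $2(\sum_N\|\omega_N\|_1^\sigma)^{1/\sigma}\|(f_{ij})\|_X$. The series converges by \eqref{kernel}, which proves \eqref{mixed}.
\end{proof}

\section{Proof of Theorem \ref{t1} and Corollary \ref{c1}}\label{s:t1}

\begin{proof}[Proof of Theorem \ref{t1}]
The increments of $\CC_Nf(x)$ are sums over disjoint shells. Hence, for every $r\ge1$,
\[
\|(\CC_Nf(x))_{N\in\N}\|_{V^r}\le\sum_{N\in\N}|\CC_{N+1}f(x)-\CC_Nf(x)|\le(|K|*|f|)(x).
\]
Let $0<\theta\le1/p$, and define $s$ and $p_1$ by $1/s=1-\theta$ and $1/p_1=1/p-\theta$. There are $O(k^{n-1})$ lattice points with $\max_i|y_i|=k$, so
\[
\|K\|_s\les\Big(\sum_{k\ge1}k^{-1-n(s-1)}\Big)^{1/s}\le1+\frac1{s-1}=\frac1\theta.
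\]
H\"older's inequality on $\B_R$ and Young's inequality now give
\begin{equation}\label{young}
\|(\CC_Nf)_{N\in\N}\|_{\ell^p(\B_R;V^r)}\le(\#\B_R)^{\theta}\,\big\||K|*|f|\big\|_{p_1}\les\theta^{-1}(3R)^{n\theta}\|f\|_p.
\end{equation}
Taking $\theta=\min\{1/p,\ \e/(nr)\}$ proves \eqref{e1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1} accepting Theorem \ref{t2}]
With $r=1$ and $\theta=1/(p\log3R)$, the estimate \eqref{young} bounds the $\ell^p(\B_R;V^1)$ norm by $O(p\log3R)\|f\|_p$. Theorem \ref{t2} with $r=3$ bounds the $\ell^p(\B_R;V^\infty)$ norm by $C\|f\|_p$, where $C=C(n,d,\Omega,p)$. (Quoting \eqref{maximal} would do equally well.) Combine the two by \eqref{basic} and H\"older's inequality. The last assertion follows from $\log3R\le\e^{-1}(3R)^\e$.
\end{proof}

\section{Proof of Theorem \ref{t2}: reduction to two estimates}\label{s:t2}

From now on $r>2$ is fixed. For $\la\in\R$ and $t\in\N$, define the \emph{height}
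\[
h_t(\la):=\min_{q\in\N}\max\{q,\ t^D\|q\la\|\}.
\]
It is even in $\la$ and non-decreasing in $t$. Moreover,
\begin{equation}\label{height}
1\le h_t(\la)\le t^D,\qquad h_t(\la+\mu)\le2h_t(\la)h_t(\mu).
\end{equation}
For the upper bounds, test with $q=1$ and with the product of the two minimizers, respectively.

Call $\phi:\Z^n\to\mathbb C$ a \emph{$t$-bump} if it is supported in $[-t,t]^n$ and has total variation at most $t^{-n}$ on every line parallel to the first axis. Then $|\phi|\le t^{-n}$. For $Q\in\mathcal D$, set
\[
\MM_Qf(x):=\sup\Big|\sum_{y\in\Z^n}f(x-y)\phi(y)e(\la P(y))\Big|,
\]
where the supremum is over all $t\in\N$, all $t$-bumps $\phi$ and all $\la\in\R$ with $h_t(\la)\ge Q$. Clearly $\MM_Qf\les Mf$.

Next, let $\AQ$ be the set of reduced fractions $a/q\in[0,1)$ with $Q\le q<2Q$, so that $\#\AQ\le4Q^2$. With $N_Q:=(2Q)^{2n+8}$, set
\[
T^\A_Nf:=\big(e(\A P)K_N\big)*f,\qquad \RR_Qf(x):=\max_{\A\in\AQ}\|(T_N^\A f(x))_{N\ge N_Q}\|_{V^r}.
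\]
Here and below $N$ is an integer.

\begin{prop}[Oscillatory estimate]\label{osc}
For each $p\in(1,\infty)$ there is $c>0$ such that $\|\MM_Qf\|_p\les Q^{-c}\|f\|_p$ for all $Q\in\mathcal D$.
\end{prop}

\begin{prop}[Rational estimate]\label{rat}
For each $p\in(1,\infty)$ there is $c>0$ such that $\|\RR_Qf\|_p\les Q^{-c}\|f\|_p$ for all $Q\in\mathcal D$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t2} accepting Propositions \ref{osc} and \ref{rat}]
We prove the pointwise bound
\begin{equation}\label{pointwise}
\|(\CC_Nf)_{N\in\N}\|_{V^r}\les\sum_{Q\in\mathcal D}\Big(\RR_Qf+Q^{-1}Mf+\log(2Q)\,(Mf\cdot\MM_Qf)^{1/2}\Big).
\end{equation}
The theorem then follows from the propositions, the Cauchy-Schwarz inequality and the boundedness of $M$.

Fix $x$ and write $\la=\la(x)$. For an interval $J\subset\N_0$, let $v(J)$ be the $V^r$ seminorm of $\CC_Nf(x)$ over $N\in\bigcup_{j\in J}[2^j,2^{j+1}]$. The sets
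\[
J_Q:=\{j\in\N_0:\ Q\le h_{2^j}(\la)<2Q\}\qquad(Q\in\mathcal D)
\]
are intervals that partition $\N_0$. Hence $v(\N_0)\le\sum_Qv(J_Q)$, and it suffices to bound each $v(J_Q)$ by the corresponding term in \eqref{pointwise}.

Suppose $J_Q\ne\emptyset$. For $j\in J_Q$, the sets $\{q\in\N:q<2Q,\ 2^{jD}\|q\la\|<2Q\}$ are finite, nonempty and nested, so they have a common element. We can therefore write $\la=\A+\mu$, where $\A$ is a fraction with reduced denominator $q_0<2Q$, and $2^{jD}|\mu|<2Q$ for every $j\in J_Q$. Consider the interval
\[
J':=\{j\in J_Q:\ 2^j\ge N_Q,\ 2^{jD}|\mu|\le Q^{-1}\}.
\]
Each $j\in J_Q\setminus J'$ satisfies $2^j<N_Q$ or $Q^{-1}<2^{jD}|\mu|<2Q$. So there are $O(\log2Q)$ such $j$.

If $j\in J'$, then $Q\le h_{2^j}(\la)\le\max\{q_0,2^{jD}q_0|\mu|\}=q_0$, and thus $\A\in\AQ$ modulo $1$. Replacing $\la$ by $\A$ changes the sequence $\CC_Nf(x)$ on $[2^j,2^{j+1}]$ by a sequence of total variation $O(2^{jD}|\mu|Mf(x))$. Summing the geometric series over $j\in J'$, we get
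\[
v(J')\les\RR_Qf(x)+Q^{-1}Mf(x).
\]

Now let $j\in J_Q\setminus J'$. The total variation of $\CC_Nf(x)$ on $[2^j,2^{j+1}]$ is $O(Mf(x))$. For $2^j\le N<N'\le2^{j+1}$, the function $K(y)\ind{N<|y|\le N'}$ is a bounded multiple of a $2^{j+1}$-bump, because a line meets an annulus in at most two segments. Since $h_{2^{j+1}}(\la)\ge Q$, we have $|\CC_{N'}f(x)-\CC_Nf(x)|\les\MM_Qf(x)$. By \eqref{basic} with exponent $2$,
\[
v(\{j\})\les\big(Mf(x)\,\MM_Qf(x)\big)^{1/2}.
\]
Adding these bounds to the one for $v(J')$ gives \eqref{pointwise}.
\end{proof}

\section{Oscillatory estimate: Proof of Proposition \ref{osc}}\label{s:osc}

We need the following variant of Vinogradov's lemma (compare \cite[Lemma 3.2]{GT12}).

\begin{lemma}\label{count}
Let $B>D$, let $\tau\le t$ be positive integers, and suppose that $h_\tau(\la)\ge B^{3D}$. Then the set
\[
E(\la,\tau,t):=\big\{w\in\Z\cap[-2t,2t]:\ \|qD\la w\|\le B\tau^{1-D}\text{ for some }q\in\N,\ q\le B\big\}
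\]
has $O(t/B)$ elements.
\end{lemma}

\begin{proof}
By \eqref{height}, $t\ge\tau\ge B^3$, and so $\eta:=B\tau^{1-D}\le B^{-2}$. Fix $q\le B$ and put $\theta=qD\la$. It suffices to show that $E_q:=\{w\in\Z\cap[-2t,2t]:\|w\theta\|\le\eta\}$ has $O(tB^{-2})$ elements. This is clear if all gaps in $E_q$ exceed $B^2$.

Otherwise there is a positive integer $k\le B^2$ with $\rho:=\|k\theta\|\le2\eta$. Since $kqD<B^{3D}$, the hypothesis forces $\tau^D\rho\ge B^{3D}\ge B^6$. Thus $\rho>0$ and $\eta/\rho\le tB^{-5}$.

As $w$ runs through a residue class modulo $k$ in $[-2t,2t]$, the point $w\theta$ moves around $\T$ in steps of length $\rho$ and travels a distance at most $4t\rho/k$. It therefore passes through the arc $[-\eta,\eta]$ at most $4t\rho/k+2$ times. Each passage contains at most $2\eta/\rho+1\le4\eta/\rho$ points. Summing over the $k$ classes, we obtain $\#E_q\le16t\eta+8k\eta/\rho\les tB^{-2}$.
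\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
Since $\MM_Qf\les Mf$, interpolation reduces matters to $p=2$ and large $Q$. Define $B$ and $\delta$ by $Q=2B^{3D+1}$ and $\delta^{-C_0}=B$, with $C_0$ as in Proposition \ref{weyl}. We may assume $B>D$ and $\delta\le1/2$.

For each $x$, choose $t_x\in\N$, a $t_x$-bump $\phi_x$ and $\la_x\in\R$ with $h_{t_x}(\la_x)\ge Q$. It suffices to bound, uniformly in these choices, the linear operator
\[
Uf(x):=\sum_yf(x-y)\phi_x(y)e(\la_xP(y)).
\]
With $w=x-x'$, the kernel of $UU^*$ is
\[
\Lambda(x,x')=\sum_{z\in\Z^n}\phi_x(z+w)\overline{\phi_{x'}(z)}\,e\big(\la_xP(z+w)-\la_{x'}P(z)\big).
\]
Let $\tau_x$ be the least $\tau\in\N$ with $h_\tau(\la_x)\ge B^{3D}$. Then $\tau_x\le t_x$, and we put $E_x:=E(\la_x,\tau_x,t_x)$. This set does not depend on $x'$. We claim that
\begin{equation}\label{ttstar}
|\Lambda(x,x')|\les t_x^{-n}\,\ind{[-2t_x,2t_x]^n}(w)\,\big(\delta+\ind{E_x}(w_1)\big)\qquad\text{whenever }t_{x'}\le t_x.
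\end{equation}

Write $t=t_x$ and $t'=t_{x'}$. The support condition and the bound $|\Lambda(x,x')|\les t^{-n}$ are immediate. The amplitude in the sum is supported in $[-t',t']^n$ and has total variation at most $2(tt')^{-n}$ in $z_1$. Summation by parts in $z_1$ therefore gives $|\Lambda(x,x')|\les\delta t^{-n}$, unless
\[
\Big|\sum_{z_1\in I}e\big(\la_xP(z+w)-\la_{x'}P(z)\big)\Big|\ge\delta t'
\]
for some $z_2,\dots,z_n$ and some interval $I\subset[-t',t']$. Suppose that this happens. As a polynomial in $y_1$, $P(y)$ equals $y_1^D$ plus terms of degree at most $D-2$. Hence the coefficients of $z_1^D$ and $z_1^{D-1}$ in the phase are $\la_x-\la_{x'}$ and $D\la_xw_1$. Proposition \ref{weyl} yields $q\le B$ with
\[
\|q(\la_x-\la_{x'})\|\le B(t')^{-D},\qquad \|qD\la_xw_1\|\le B(t')^{1-D}.
\]
The first inequality gives $h_{t'}(\la_{x'}-\la_x)\le B$. By \eqref{height},
\[
2B^{3D+1}=Q\le h_{t'}(\la_{x'})\le2B\,h_{t'}(\la_x),
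\]
so $t'\ge\tau_x$. The second inequality now shows that $w_1\in E_x$, and \eqref{ttstar} follows.

Let $g$ be finitely supported. Since $|\Lambda|$ is symmetric, \eqref{ttstar}, Lemma \ref{count} and H\"older's inequality give
\[
\|U^*g\|_2^2\le2\sum_x|g(x)|\sum_{x':\,t_{x'}\le t_x}|\Lambda(x,x')||g(x')|
\les(\delta+B^{-1/3})\sum_x|g(x)|\,\big(M(|g|^{3/2})(x)\big)^{2/3}.
\]
The last sum is $O(\|g\|_2^2)$, because $M$ is bounded on $\ell^{4/3}$. Finally, $\delta+B^{-1/3}\les Q^{-c}$ for some $c>0$.
\end{proof}

\section{Rational estimate: Proof of Proposition \ref{rat}}\label{s:rat}

Since $\RR_Q$ is sublinear, the Marcinkiewicz interpolation theorem reduces the proposition to the two bounds
\begin{align}
\|\RR_Qf\|_p&\les_\e Q^\e\|f\|_p\qquad(1<p<\infty,\ \e>0),\label{lp}\\
\|\RR_Qf\|_2&\les Q^{-c}\|f\|_2\qquad\text{for some }c>0.\label{l2}
\end{align}
Throughout, $q$ denotes the denominator of $\A\in\AQ$.

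\subsection{Proof of \eqref{lp}}
The function $e(\A P)$ is constant on residue classes modulo $q$. Hence
\[
T_N^\A f(x)=\sum_{u\in[q]^n}e\big(\A P(x-u)\big)\,K_N*(f\ind{u+q\Z^n})(x),
\]
and consequently
\[
\RR_Qf\le\max_{q<2Q}\sum_{u\in[q]^n}\VV(f\ind{u+q\Z^n}).
\]
Since $\sum_u|f\ind{u+q\Z^n}|=|f|$ for every $q$, Lemma \ref{vector} with $L=(2Q)^n$ gives \eqref{lp}.

\subsection{Proof of \eqref{l2}}
Let $\Gamma_m:=m^{-1}\Z^n/\Z^n$ and $\Gamma:=\bigcup_{m<2Q}\Gamma_m\subset\T^n$. For $\xi\in\T^n$, let $\beta(\xi)$ be a nearest point of $\Gamma$, with ties broken by a fixed ordering. Define $f_m$ by restricting $\widehat f$ to the set where $\beta(\xi)$ has order exactly $m$ in the group $\T^n$. Then
\begin{equation}\label{orth}
\sum_{m<2Q}\|f_m\|_2^2=\|f\|_2^2.
\end{equation}
For $m<2Q$ and $N\ge N_Q$, define
\[
G_\A g(x):=q^{-n}\sum_{z\in[q]^n}e(\A P(z))g(x-z),\qquad H_{m,N}g(x):=\sum_{y\in\Z^n}K_{\lfloor N/m\rfloor}(y)g(x-my).
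\]

\begin{lemma}\label{approx}
For $\A\in\AQ$ and $N\ge N_Q$,
\[
T_N^\A f=\sum_{m\mid q}H_{m,N}G_\A f_m+\mathcal E_N^\A f,\qquad\text{where}\quad\|\mathcal E_N^\A f\|_2\les Q^{n+2}N^{-1}\|f\|_2.
\]
\end{lemma}

\begin{proof}
The multiplier of $G_\A$ is $S_\A(\xi):=q^{-n}\sum_{z\in[q]^n}e(\A P(z)-z\cdot\xi)$. It is bounded by $1$ and has Lipschitz constant $O(Q)$. Fourier inversion modulo $q$ gives $e(\A P(y))=\sum_{\beta\in\Gamma_q}S_\A(\beta)e(\beta\cdot y)$, so $T_N^\A$ has multiplier
\begin{equation}\label{m1}
\sum_{\beta\in\Gamma_q}S_\A(\beta)\widehat{K_N}(\xi-\beta).
\end{equation}
By \eqref{kernel} and the homogeneity of $K$, the multiplier of $H_{m,N}$ is
\begin{equation}\label{m2}
\widehat{K_{N/m}}(m\xi)+O(Q/N)=\sum_{\beta\in\Gamma_m}\widehat{K_N}(\xi-\beta)+O(Q/N).
\end{equation}

Fix $\xi$, and let $m$ be the order of $\beta_0:=\beta(\xi)$. Then $\beta_0\in\Gamma_q$ if and only if $m\mid q$. Distinct points of $\Gamma$ are at least $(2Q)^{-2}$ apart, so every other point of $\Gamma$ is at distance at least $1/(8Q^2)$ from $\xi$. By \eqref{kernel}, the terms with $\beta\ne\beta_0$ in \eqref{m1} and \eqref{m2} contribute $O(Q^{n+2}/N)$. Thus, for almost every $\xi$, the multiplier of $\mathcal E_N^\A$ equals
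\[
\ind{m\mid q}\,\big(S_\A(\beta_0)-S_\A(\xi)\big)\widehat{K_N}(\xi-\beta_0)+O(Q^{n+2}/N).
\]
The first term is $O(Q/N)$, by the Lipschitz bound and \eqref{kernel}. Plancherel's theorem completes the proof.
\end{proof}

By \eqref{basic}, the error terms satisfy
\[
\Big\|\max_{\A\in\AQ}\|(\mathcal E_N^\A f)_{N\ge N_Q}\|_{V^r}\Big\|_2^2
\le4\sum_{\A\in\AQ}\sum_{N\ge N_Q}\|\mathcal E_N^\A f\|_2^2\les\frac{Q^{2n+6}}{N_Q}\|f\|_2^2\le Q^{-2}\|f\|_2^2.
\]
Each $q<2Q$ has $O_\e(Q^\e)$ divisors. Lemma \ref{approx} and the Cauchy-Schwarz inequality therefore give
\begin{equation}\label{divisor}
\|\RR_Qf\|_2^2\les_\e Q^{-2}\|f\|_2^2+Q^\e\sum_{m<2Q}\Big\|\max_{\A\in\AQ}\|(H_{m,N}G_\A f_m)_{N\ge N_Q}\|_{V^r}\Big\|_2^2.
\end{equation}

Fix $m$. We have $H_{m,N}g(u+mx)=K_{\lfloor N/m\rfloor}*g_u(x)$, where $g_u(x):=g(u+mx)$. The variation of this sequence in $N$ is at most $\VV g_u(x)$. Apply Lemma \ref{vector} on each coset $u+m\Z^n$, with $\A$ as the index $i$ and a single index $j$, and sum over the cosets. This shows that the $m$-th summand in \eqref{divisor} is
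\[
\les_\e Q^\e\big\|\max_{\A\in\AQ}|G_\A f_m|\big\|_2^2.
\]
The function $\frac12q^{-n}\ind{[q]^n}$ is a $q$-bump. Also $h_q(\A)\ge q\ge Q$, since $q^D\|k\A\|\ge q^{D-1}\ge q$ for $1\le k<q$. Hence $|G_\A f_m|\le2\MM_Qf_m$. By Proposition \ref{osc} with $p=2$ and \eqref{orth},
\[
\|\RR_Qf\|_2^2\les_\e\big(Q^{-2}+Q^{2\e-2c}\big)\|f\|_2^2.
\]
Taking $\e=c/2$ proves \eqref{l2}. This completes the proofs of Proposition \ref{rat} and Theorem \ref{t2}. \qed

\begin{thebibliography}{99}

\bibitem{Bour89}
J. Bourgain, Pointwise ergodic theorems for arithmetic sets, {\it Inst. Hautes \'Etudes Sci. Publ. Math.} {\bf 69} (1989), 5--45.

\bibitem{CJRW03}
J.T. Campbell, R.L. Jones, K. Reinhold, M. Wierdl, Oscillation and variation for singular integrals in higher dimensions, {\it Trans. Amer. Math. Soc.} {\bf 355} (2003), 2115--2137.

\bibitem{CW}
J. Chen, R. Wan, Almost sharp variational estimates for discrete truncated operators of Stein-Wainger type, arXiv:2501.09564.

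\bibitem{CMP11}
D. Cruz-Uribe, J.M. Martell, C. P\'erez, Weights, Extrapolation and the Theory of Rubio de Francia, Operator Theory: Advances and Applications, vol. 215, Birkh\"auser, Basel, 2011.

\bibitem{GT12}
B. Green, T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, {\it Ann. of Math. (2)} {\bf 175} (2012), 465--540.

\bibitem{IW06}
A.D. Ionescu, S. Wainger, $L^p$ boundedness of discrete singular Radon transforms, {\it J. Amer. Math. Soc.} {\bf 19} (2006), 357--383.

\bibitem{K24}
B. Krause, Discrete analogues in harmonic analysis: a theorem of Stein-Wainger, {\it J. Funct. Anal.} {\bf 287} (2024), Paper No. 110498.

\bibitem{KR22}
B. Krause, J. Roos, Discrete analogues of maximally modulated singular integrals of Stein-Wainger type, {\it J. Eur. Math. Soc.} {\bf 24} (2022), 3183--3213.

\bibitem{KR23}
B. Krause, J. Roos, Discrete analogues of maximally modulated singular integrals of Stein-Wainger type: $\ell^p$ bounds for $p>1$, {\it J. Funct. Anal.} {\bf 285} (2023), Paper No. 110123.

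\bibitem{MTX17}
T. Ma, J.L. Torrea, Q. Xu, Weighted variation inequalities for differential operators and singular integrals in higher dimensions, {\it Sci. China Math.} {\bf 60} (2017), 1419--1442. Numbering as in arXiv:1511.05129.

\bibitem{MSW02}
A. Magyar, E.M. Stein, S. Wainger, Discrete analogues in harmonic analysis: spherical averages, {\it Ann. of Math. (2)} {\bf 155} (2002), 189--208.

\bibitem{MST17}
M. Mirek, E.M. Stein, B. Trojan, $\ell^p(\Z^d)$-estimates for discrete operators of Radon type: variational estimates, {\it Invent. Math.} {\bf 209} (2017), 665--748.

\bibitem{SW01}
E.M. Stein, S. Wainger, Oscillatory integrals related to Carleson's theorem, {\it Math. Res. Lett.} {\bf 8} (2001), 789--800.

\bibitem{Tao12}
T. Tao, Higher Order Fourier Analysis, Graduate Studies in Mathematics, vol. 142, American Mathematical Society, Providence, RI, 2012.

\end{thebibliography}
\end{document}
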